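\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\TD{\widetilde{\Delta}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\mtx[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Twisted Alexander polynomials of knots at $\pm1$]
{Values at $\pm1$ of the twisted Alexander polynomials of arbitrary knots}
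\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any knot, $\rho$ a symplectic representation of its group, and $L$
the image of the longitude. We prove that if $\det(I-L)\ne0$, the twisted
Alexander polynomial satisfies
$\TD_{\rho,K}(1)\TD_{\rho,K}(-1)=\det(I-L)\,\nu^2$, where $\nu$ is a Pfaffian.
For every non-abelian parabolic representation of every knot group, this product
is a square in the trace field. For all $2$-bridge knots we show that
$\TD_{\rho,K}(-1)=\TD_{\rho,K}(1)\mu^2$, with a closed formula for the algebraic
integer $\mu$. We thereby prove the conjecture of Silver and Williams on the
value at $-1$, and the conjecture of Hirasawa and Murasugi on the behaviour of
both values under epimorphisms.

\medskip\noindent
Keywords: twisted Alexander polynomial, symplectic representation, parabolic
representation, $2$-bridge knot, Pfaffian.
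\end{abstract}

\maketitle

\section{Introduction and statement of the main theorem}

The Alexander polynomial of a knot takes the value $\pm1$ at $t=1$ and an odd
value at $t=-1$. Hirasawa and Murasugi \cite{HM} looked for analogous
restrictions on the twisted Alexander polynomial $\TD_{\rho,K}(t)$ of Lin
\cite{Lin} and Wada \cite{W}. They considered the set $H(p)$ of $2$-bridge knots
whose groups map onto $\ZZ/2*\ZZ/p$, $p$ odd, and the parabolic representations
into $SL(2,\ZZ[s])$ pulled back from the $(2,p)$-torus knot. Their main theorem
is that, in this case,
\begin{equation}\label{eq:HM}
\TD_{\rho,K}(1)=-2s^{-1},\qquad \TD_{\rho,K}(-1)=-2s^{-1}\mu^2,
\qquad \mu\in\ZZ[s].
\end{equation}
In particular, the product of the two values is a square.

We show that this last property is a case of a law that holds for all knots, and
that needs the representation to be neither parabolic nor two-dimensional. Let
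$G(K)$ be the group of a knot $K\subset S^3$. For a representation $\rho$ of
$G(K)$, we denote by $M$ and $L$ the images of a meridian and of the preferred
longitude commuting with it. Recall that $Sp(2,\Lambda)=SL(2,\Lambda)$.

\begin{thmA}
Let $K$ be any knot, $\Lambda$ an integral domain, and
$\rho:G(K)\to Sp(2n,\Lambda)$ a representation. Put
\[
d_-=\det(I-L),\qquad d_+=\det(I+L)\det(I-M^2).
\]
\begin{enumerate}
\item If $d_-\ne0$, then $\TD_{\rho,K}(t)$ is a Laurent polynomial over
$\Lambda[1/d_-]$, and
\[
\TD_{\rho,K}(1)\,\TD_{\rho,K}(-1)=d_-\,\nu^2
\quad\text{for some }\nu\in\Lambda[1/d_-].
\]
\item If $2d_+\ne0$, then $\TD_{\rho,K}(t)$ has no pole at $\pm1$, and
\[
\TD_{\rho,K}(1)\,\TD_{\rho,K}(-1)=d_+\,\nu^2
\quad\text{for some }\nu\in\Lambda[1/(2d_+)].
\]
\end{enumerate}
\end{thmA}

For irreducible representations in $SL(2,\CC)$, no case is left out.

\begin{cor}\label{cor:sl2}
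Let $K$ be any knot, $\rho:G(K)\to SL(2,\CC)$ an irreducible representation, and
$k$ the field generated over $\QQ$ by its traces. There is $\nu\in k$ such that
\[
\TD_{\rho,K}(1)\,\TD_{\rho,K}(-1)=
\begin{cases}
(2-\tr L)\,\nu^2&\text{if }\tr L\ne2,\\
(4-(\tr M)^2)\,\nu^2&\text{if }\tr L=2.
\end{cases}
\]
In particular, if $\tr M=\pm2$, the product is a square in $k$.
\end{cor}

\begin{cor}\label{cor:hyp}
For every hyperbolic knot $K$, the hyperbolic torsion polynomial $\mathcal T_K$
of Dunfield, Friedl and Jackson \cite{DFJ} satisfies
$\mathcal T_K(-1)=-\mathcal T_K(1)\mu^2$, where $\mu$ is a non-zero element of
the trace field of $K$.
\end{cor}

For $2$-bridge knots we can write the square root down, and it has no
denominator. Let $r=\beta/\alpha$, where $0<\beta<\alpha$ are coprime odd
integers, and let $\la x,y\mid R\ra$, $R=WxW^{-1}y^{-1}$, be the standard
presentation of the group of the $2$-bridge knot $K(r)$ (see Section 2). Every
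non-abelian representation of $G(K(r))$ in $SL(2,\CC)$ with $\tr M=2$ is
conjugate to a \emph{canonical} one,
\begin{equation}\label{eq:can}
\rho(x)=X=\mtx1101,\qquad \rho(y)=Y=\mtx10s1 .
\end{equation}
Let $a_k$ be the $(1,1)$-entry of the image under $\rho$ of the first $2k$
letters of $R$, and $b$ the $(1,2)$-entry of $\rho(W)$. Define $j$ by
$(2j+1)\beta\equiv1\pmod{2\alpha}$ and $0\le j<\alpha$.

\begin{thmB}
For any $2$-bridge knot $K(r)$ and any canonical representation $\rho$, the
numbers $s$, $b$ and $a_j$ are units of $\ZZ[s]$, and
\begin{enumerate}
\item $\TD_{\rho,K(r)}(1)=-2(sa_j)^{-1}$,
\item $\TD_{\rho,K(r)}(-1)=-2(sa_j)^{-1}\mu(r)^2$, where
\[
\mu(r)=b^{-1}\bigl(a_0+a_1+\cdots+a_{(\alpha-3)/2}\bigr)\in1+2\ZZ[s].
\]
\end{enumerate}
\end{thmB}

Silver and Williams conjectured that the total twisted Alexander polynomial of a
$2$-bridge knot has absolute values $2^d$ at $1$ and $2^dN^2$ at $-1$, where $d$
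is the degree of $s$ and $N$ is a non-zero integer (see
\cite[Conjecture 10.1]{HM}). They proved the first half in \cite{SW}, and
\cite{HM} gives the second half in the case \eqref{eq:HM}. Theorem B(2) gives
the second half in general. Our last theorem is Conjecture 10.6 of \cite{HM},
which was proposed there as the generalization of \eqref{eq:HM}.

\begin{thmC}
Let $\varphi:G(K(r))\to G(K(r_0))$ be any epimorphism of $2$-bridge knot groups,
and $\rho:G(K(r_0))\to SL(2,\ZZ[s])$ a canonical representation. Then
$\lambda(t)=\TD_{\rho\varphi,K(r)}(t)/\TD_{\rho,K(r_0)}(t)$ satisfies
\begin{enumerate}
\item $\lambda(1)=1$,
\item $\lambda(-1)=\mu^2$ for some $\mu\in\ZZ[s]$.
\end{enumerate}
\end{thmC}

For $r_0=1/p$, Theorems B and C give back \eqref{eq:HM}; see Example
\ref{ex:bridge}(1).

Two works later than \cite{HM,SW} are close to ours. March\'e and Yoon \cite{MY}
computed $\TD_{\rho,K(r)}(1)$ up to sign for all $2$-bridge knots. Theorem B(1)
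is their formula with the sign fixed, and the new part of Theorem B is (2).
Abdurrahman and Venkatesh \cite[Theorem 2.1]{AV} expressed the square class of
the torsion of a symplectic local system on a \emph{closed} $3$-manifold, over a
field of characteristic $\ne2$, by an \'etale Chern class. Applied to a double
cover, their theorem gives a closed counterpart of Theorem A. It therefore bears
on representations that extend over a Dehn filling, such as those with $L=I$,
but the holonomy of a hyperbolic knot, for instance, extends over none. Theorem A
finds the contribution of the boundary and bounds the denominator of the square
root. Its proof is elementary and does not use \cite{AV}.

Section 2 fixes conventions and illustrates the theorems. In Section 3 we compute
the determinant of a bilinear form attached to a surface with one boundary
component. In Section 4 we apply this to a Seifert surface and obtain Theorem A,
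and in Section 5 we deduce the two corollaries. Theorems B and C are proved in
Sections 6 and 7, which can be read independently of Sections 3--5. Section 8
treats the Silver--Williams Conjecture. The Appendix brings an arbitrary
epimorphism to the form used in Section 7.

\section{Definitions and Examples}

Let $K$ be an oriented knot, $\lk:G(K)\to\ZZ$ the linking number with $K$, and
$\rho:G(K)\to SL(2n,\Lambda)$ a representation. Put
$\Phi(\gamma)=t^{\lk(\gamma)}\rho(\gamma)$ and extend $\Phi$ linearly to the
group ring. Take a presentation $\la x_1,\dots,x_q\mid r_1,\dots,r_{q-1}\ra$ of
$G(K)$ with $\det(\Phi(x_q)-I)\ne0$.

\begin{dfn}[\cite{W}]\label{dfn}
The \emph{twisted Alexander polynomial} is the quotient
\[
\TD_{\rho,K}(t)=
\frac{\det\bigl[\Phi(\partial r_i/\partial x_k)\bigr]_{1\le i,k\le q-1}}
{\det(\Phi(x_q)-I)},
\]
where $\partial/\partial x_k$ is the Fox derivative. We often abbreviate it to
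$\TD(t)$.
\end{dfn}

\begin{rem}\label{rem:inv}
(1) For every such presentation, Wirtinger or not, the quotient is a Reidemeister
torsion of the knot exterior, and it is independent of the presentation up to a
factor $t^{2nk}$, $k\in\ZZ$. No sign occurs, because the dimension is even. See
\cite{Ki} and, for this precise form, \cite[Section 2]{DFJ}. Thus $\TD(1)$ and
$\TD(-1)$ carry no ambiguity. They do not depend on the orientation of $K$,
whose reversal replaces $t$ by $t^{-1}$.

(2) If $\rho:G(K)\to SL(2,\CC)$ is irreducible, some element of the commutator
subgroup has trace $\ne2$. Adding it as the generator $x_q$, we get a constant
denominator, so that $\TD(t)$ is a Laurent polynomial \cite{W},
\cite[Section 2]{DFJ}.
\end{rem}

Next we recall the presentation of $G(K(r))$, $r=\beta/\alpha$. For $k\in\ZZ$,
put $\epsilon_k=(-1)^{\lfloor k\beta/\alpha\rfloor}$, and let $z_k$ be $x$ for
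odd $k$ and $y$ for even $k$. Then
\begin{equation}\label{eq:pres}
G(K(r))=\la x,y\mid R\ra,\qquad R=WxW^{-1}y^{-1},\qquad
W=z_1^{\epsilon_1}z_2^{\epsilon_2}\cdots z_{\alpha-1}^{\epsilon_{\alpha-1}}.
\end{equation}
By Riley \cite{Ri}, \eqref{eq:can} defines a representation exactly when the
$(1,1)$-entry of $\rho(W)$ vanishes, and then $s$ is an algebraic integer. From
$\rho(W)X=Y\rho(W)$ and $\det\rho(W)=1$ we get
\begin{equation}\label{eq:W}
\rho(W)=\mtx0b{sb}{*},\qquad sb^2=-1 .
\end{equation}
In particular, $s$ and $b$ are units of $\ZZ[s]$.

\begin{ex}
The factor $d_-$ cannot be omitted from Theorem A. For an irreducible
representation of the figure-eight knot group with $\tr M=\tau$, it is well known
that $\TD(t)=1-2\tau t+t^2$, that $2-\tr L=\tau^2(5-\tau^2)$, and that
$k=\QQ\bigl(\tau,\sqrt{(\tau^2-1)(\tau^2-5)}\bigr)$. For $\tau=3$ we have
$k=\QQ(\sqrt2)$ and $d_-=-36$. The product $\TD(1)\TD(-1)=-32$ is not a square in
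$k$, but it equals $d_-(2\sqrt2/3)^2$.
\end{ex}

\begin{ex}\label{ex:bridge}
(1) For $r=1/p$ we have $j=0$ and $a_0=1$. All exponents in $W$ are $+1$, so
$\mu(r)=1$ by \eqref{eq:f} below, and $\TD(\pm1)=-2s^{-1}$.

(2) For $r=3/7$ we have $s^3+s^2+2s+1=0$, $j=2$, $b=1+s^2$, and
$(a_0,a_1,a_2)=(1,\,1+s,\,1+s+s^2)$. Theorem B gives $\TD(1)=4+2s^2$,
$\mu(r)=1+2s^2$ and $\TD(-1)=12+2s^2$. This agrees with
$\TD(t)=(4+s^2)(1+t^2)-4t$, which is listed up to sign in \cite[Section 2]{HM}.

(3) For $r=5/27$ and $s=-1$ we have $j=5$, $b=-1$, and
\[
(a_0,\dots,a_{12})=(1,0,-1,-1,0,1,-1,-2,-1,-1,0,-1,-1).
\]
Hence $\TD(1)=2$, $\mu(r)=7$ and $\TD(-1)=98$.
\end{ex}

\section{A bilinear form on crossed homomorphisms}

The form of this section is a version of the twisted intersection form of a
surface with a base point on its boundary (compare \cite{Tu}). We prove all the
properties that we use.

Let $V=\Lambda^{2n}$, with the standard symplectic form $\la\ ,\ \ra$. Let $F$ be
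a free group with a given finite basis, acting on $V$ through $Sp(2n,\Lambda)$.
We write $Z(F)$ for the module of maps $u:F\to V$ such that
$u(\gamma\gamma')=u(\gamma)+\gamma u(\gamma')$. Evaluation on the basis of $F$
identifies $Z(F)$ with a direct sum of copies of $V$, and so gives it a
\emph{standard basis}. For $w\in V$, define $\delta w\in Z(F)$ by
$\delta w(\gamma)=\gamma w-w$.

For $u,v\in Z(F)$, the function
$(\gamma,\gamma')\mapsto\la u(\gamma),\gamma v(\gamma')\ra$ is a $2$-cocycle on
$F$. Since $F$ is free, there is a function $f_{u,v}:F\to\Lambda$ with
\begin{equation}\label{eq:cob}
f_{u,v}(\gamma\gamma')=f_{u,v}(\gamma)+f_{u,v}(\gamma')
+\la u(\gamma),\gamma v(\gamma')\ra .
\end{equation}
Two solutions of \eqref{eq:cob} differ by a homomorphism $F\to\Lambda$, so they
agree on $[F,F]$. Hence each $\ell\in[F,F]$ defines a bilinear form
\[
\omega_\ell(u,v)=f_{u,v}(\ell)
\]
on $Z(F)$.

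\begin{lemm}\label{lem:form}
For $u,v\in Z(F)$ and $w\in V$, the following hold.
\begin{enumerate}
\item $\omega_\ell(u,v)-\omega_\ell(v,u)=\la u(\ell),v(\ell)\ra$.
\item $\omega_\ell(\delta w,v)=-\la w,v(\ell)\ra$.
\item Let $\iota:F'\to F$ be a homomorphism of free groups, $\ell'\in[F',F']$ an
element with $\iota(\ell')=\ell$, and $C\in Sp(2n,\Lambda)$. Let $\gamma\in F'$
act on $V$ as $C\iota(\gamma)C^{-1}$. Then $Cu\iota$ and $Cv\iota$ lie in
$Z(F')$, and $\omega_{\ell'}(Cu\iota,Cv\iota)=\omega_\ell(u,v)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The function $h(\gamma)=\la u(\gamma),v(\gamma)\ra$ satisfies
\[
h(\gamma\gamma')=h(\gamma)+h(\gamma')+\la u(\gamma),\gamma v(\gamma')\ra
-\la v(\gamma),\gamma u(\gamma')\ra .
\]
So $f_{v,u}+h$ is a solution of \eqref{eq:cob} for $(u,v)$.

(2) We have
$\la\gamma w-w,\gamma v(\gamma')\ra
=\la w,v(\gamma')+v(\gamma)-v(\gamma\gamma')\ra$.
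So $\gamma\mapsto-\la w,v(\gamma)\ra$ is a solution for $(\delta w,v)$.

(3) The function $f_{u,v}\circ\iota$ is a solution for $(Cu\iota,Cv\iota)$.
\end{proof}

\begin{lemm}\label{lem:det}
Suppose that $F$ has the basis $\xi_1,\eta_1,\dots,\xi_g,\eta_g$ and that
$\ell=\prod_{i=1}^g\xi_i\eta_i\xi_i^{-1}\eta_i^{-1}$. Then the Gram matrix of
$\omega_\ell$ in the standard basis has determinant $1$.
\end{lemm}

\begin{proof}
Choose $f=f_{u,v}$ so that it vanishes on the basis of $F$. By \eqref{eq:cob},
\begin{equation}\label{eq:prod}
f(\gamma_1\cdots\gamma_q)=\sum_if(\gamma_i)+\sum_{i<k}\la u_i,v_k\ra,
\end{equation}
where $u_i=\gamma_1\cdots\gamma_{i-1}u(\gamma_i)$ and
$v_i=\gamma_1\cdots\gamma_{i-1}v(\gamma_i)$. Take for $\gamma_i$ the $g$
commutators. Then \eqref{eq:prod} shows that the Gram matrix is block triangular,
and that its diagonal blocks are the Gram matrices for the single commutators.
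So we may assume that $g=1$.

Now apply \eqref{eq:prod} to the four letters of $\xi\eta\xi^{-1}\eta^{-1}$. Let
$S$ and $T$ be the matrices by which $\xi\eta\xi^{-1}$ and
$\xi\eta\xi^{-1}\eta^{-1}\xi^{-1}$ act. Then
\[
u_1=u(\xi),\quad u_2=\xi u(\eta),\quad u_3=-Su_1,\quad u_4=-Tu_2,
\]
and likewise for $v$. The change from the standard coordinates to $(u_1,u_2)$ has
determinant $1$. From \eqref{eq:cob} we get $f(\xi^{-1})=\la u_1,v_1\ra$ and
$f(\eta^{-1})=\la u_2,v_2\ra$. Therefore
\[
\omega_\ell(u,v)=\sum_{i,k=1}^2\la u_i,C_{ik}v_k\ra,\qquad
[C_{ik}]=\mtx{I-S}{I-T+S^{-1}T}{-S}{I-T}.
\]
Adding $S^{-1}-I$ times the second block row to the first turns the first into
$[\,0\ \ S^{-1}]$. Thus $\det[C_{ik}]=\det S^{-1}\det S=1$. The Gram matrix of
$\la\ ,\ \ra$ also has determinant $1$, and the lemma follows.
\end{proof}

\section{Proof of Theorem A}

As in \cite{Lin}, we use a Seifert surface $\Sigma$ of genus $g\ge1$ such that
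the exterior of $K$, cut along $\Sigma$, is a handlebody $H$. Seifert's algorithm
gives one (for the trivial knot, add a trivial handle to a disc). The groups
$F'=\pi_1\Sigma$ and $F=\pi_1H$ are free of rank $2g$. Take the base point on
$\partial\Sigma$, and a basis of $F'$ in which the boundary loop $\ell'$ is the
word of Lemma \ref{lem:det}.

The boundary of $H$ consists of two copies of $\Sigma$ and an annulus. The
meridian $m$ through the base point is cut into an arc of this annulus, which
joins the two copies of the base point. With this arc, the two copies of $\Sigma$
define homomorphisms $\iota_\pm:F'\to F$, and the annulus shows that
\[
\iota_+(\ell')=\iota_-(\ell')\quad\text{in the free group }F .
\]
This element $\ell\in[F,F]$ represents the longitude. The group $G(K)$ is
generated by a basis of $F$ and $m$, with the $2g$ relators
$m\,\iota_+(\gamma)\,m^{-1}\iota_-(\gamma)^{-1}$, where $\gamma$ runs over the
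basis of $F'$. We have $\lk=0$ on $F$, and we orient $K$ so that $\lk(m)=1$.

Let $F$ act on $V$ by $\rho$, and $F'$ by $\rho\iota_-=M(\rho\iota_+)M^{-1}$. Put
$Z=Z(F)$ and $Z'=Z(F')$, both free of rank $4ng$, and define
\[
A,B:Z\to Z',\qquad Au=Mu\iota_+,\qquad Bu=u\iota_- .
\]
If $x_1,\dots,x_{2g}$ is the basis of $F$, then
$u(\gamma)=\sum_k\rho(\partial\gamma/\partial x_k)u(x_k)$ for $u\in Z$ and
$\gamma\in F$. Hence the Fox matrix of our presentation, without the column of
$m$, is the matrix of $tA-B$ in the standard bases. That is,
\begin{equation}\label{eq:lin}
\TD(t)=\frac{\det(tA-B)}{\det(tM-I)} .
\end{equation}

Write $\delta:V\to Z$ and $\delta':V\to Z'$ for the maps of Section 3. Define
$e:Z\to V$ and $e':Z'\to V$ by $eu=u(\ell)$ and $e'u=u(\ell')$, and put
$\omega=\omega_{\ell'}$. Directly from the definitions,
\begin{equation}\label{eq:rel}
e'A=Me,\quad e'B=e,\quad A\delta=\delta'M,\quad B\delta=\delta',\quad
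e\delta=e'\delta'=L-I .
\end{equation}
By Lemma \ref{lem:form}(3),
\begin{equation}\label{eq:iso}
\omega(Au,Av)=\omega_\ell(u,v)=\omega(Bu,Bv).
\end{equation}

The next observation lies behind the classical relation between the discriminant
of a quadratic form and the values at $\pm1$ of the characteristic polynomial of
an isometry (compare \cite{Le}).

\begin{lemm}\label{lem:alt}
Let $A,B:N\to N'$ be linear maps of $\Lambda$-modules, and $\psi$ a symmetric
bilinear form on $N'$ with $\psi(Au,Av)=\psi(Bu,Bv)$. Then the form
$\Theta(u,v)=\psi\bigl((A-B)u,(A+B)v\bigr)$ on $N$ is alternating.
\end{lemm}

\begin{proof}
We have $\Theta(u,u)=\psi(Au,Bu)-\psi(Bu,Au)=0$.
\end{proof}

Over any commutative ring, the determinant of an alternating matrix of even size
is the square of its Pfaffian. It remains to make $\omega$ symmetric, and each
part of Theorem A comes from one way of doing so.

\begin{proof}[Proof of Theorem A(1)]
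We replace $\Lambda$ by $\Lambda[1/d_-]$, so that $L-I$ is invertible. Put
$N=\ker e$ and $N'=\ker e'$. By \eqref{eq:rel}, $\delta$ and $\delta'$ are
injective,
\[
Z=N\oplus\delta V,\qquad Z'=N'\oplus\delta'V,
\]
and both $A$ and $B$ respect these decompositions. The modules $N$ and $N'$ have
the positive even rank $2n(2g-1)$.

Give $\delta V$ and $\delta'V$ the images of the standard basis of $V$. Over the
field of fractions of $\Lambda$, choose bases of $N$ and $N'$ so that the
resulting bases of $Z$ and $Z'$ differ from the standard ones by matrices of
determinant $1$. Determinants on $N$ and $N'$ will refer to these bases. On
$\delta V$ the map $tA-B$ has the matrix $tM-I$. So \eqref{eq:lin} becomes
\begin{equation}\label{eq:N}
\TD(t)=\det\bigl((tA-B)|_N\bigr).
\end{equation}
This is also the determinant, in the standard bases, of the map that is $tA-B$ on
$N$ and $B$ on $\delta V$. Hence $\TD(t)\in\Lambda[t]$.

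By Lemma \ref{lem:form}(1), $\omega$ is symmetric on $N'$. By Lemma
\ref{lem:form}(2), $\omega(\delta'V,N')=0$ and
$\omega(\delta'w,\delta'w')=\la w,(I-L)w'\ra$. So the Gram matrix of $\omega$ is
block triangular, and Lemma \ref{lem:det} gives
\begin{equation}\label{eq:disc}
\det(\omega|_{N'})=1/d_- .
\end{equation}

By \eqref{eq:iso}, Lemma \ref{lem:alt} applies to $\psi=\omega|_{N'}$ and yields
an alternating form $\Theta$ on $N$. The orthogonal sum of $\Theta$ and of the
form $\la\ ,\ \ra$ on $\delta V\cong V$ is a $\Lambda$-valued alternating form on
the free module $Z$. Let $\nu\in\Lambda$ be its Pfaffian in the standard basis.
Computing its determinant in the other basis, we find
\[
\nu^2=\det\bigl((A-B)|_N\bigr)\,\det(\omega|_{N'})\,\det\bigl((A+B)|_N\bigr)
=\TD(1)\,\TD(-1)/d_- .
\]
Here we used \eqref{eq:N}, \eqref{eq:disc} and the fact that $N$ has even rank.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
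We replace $\Lambda$ by $\Lambda[1/(2d_+)]$. By \eqref{eq:lin}, $\TD(t)$ has no
pole at $\pm1$, and
\[
\det(A-B)\det(A+B)=\det(I-M^2)\,\TD(1)\,\TD(-1).
\]
On the whole of $Z'$, put
\[
\psi(u,v)=\omega(u,v)-\tfrac12\la e'u,e'v\ra .
\]
This form is symmetric by Lemma \ref{lem:form}(1), and
$\psi(Au,Av)=\psi(Bu,Bv)$ by \eqref{eq:rel} and \eqref{eq:iso}. By Lemma
\ref{lem:form}(2), $\psi(u,v)=\omega(u+\frac12\delta'e'u,\,v)$. Therefore Lemma
\ref{lem:det} gives
\[
\det\psi=\det(I+\tfrac12\delta'e')=\det(I+\tfrac12e'\delta')=4^{-n}\det(I+L).
\]
Let $\nu_0\in\Lambda$ be the Pfaffian of the alternating form on $Z$ given by
Lemma \ref{lem:alt}. Then $\nu_0^2=4^{-n}d_+\TD(1)\TD(-1)$, and we take
$\nu=2^n\nu_0/d_+$.
\end{proof}

\section{Representations in $SL(2,\CC)$}

\begin{proof}[Proof of Corollary \ref{cor:sl2}]
Irreducible representations with the same character are conjugate. So $\TD(t)$ is
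fixed by every automorphism of $\CC$ over $k$, and its coefficients lie in $k$.
The $k$-span of $\rho(G(K))$ is a quaternion algebra over $k$. It splits over the
function field $k'$ of its conic, and $k$ is algebraically closed in $k'$. As $k$
is finitely generated, we may embed $k'$ in $\CC$ over $k$. After a conjugation,
$\rho$ then takes its values in $SL(2,k')$.

Case 1. Suppose that $\tr L\ne2$ or $\tr M\ne\pm2$. We have $d_-=2-\tr L$, and if
$\tr L=2$ then $d_+=4(4-(\tr M)^2)$. So Theorem A with $\Lambda=k'$ gives the
required formula, with a non-zero factor in front of $\nu^2$ and with
$\nu\in k'$. Then $\nu^2\in k$, and hence $\nu\in k$.

Case 2. Suppose that $\tr L=2$ and $\tr M=2\tau$, where $\tau=\pm1$. We show that
$\TD(\tau)=0$. Let $E$ be the exterior of $K$, and let $\gamma\in G(K)$ act on
$V=\CC^2$ by $\tau^{\lk(\gamma)}\rho(\gamma)$. The commuting unipotent matrices
$\tau M$ and $L$ fix a common non-zero vector, so $H^0(\partial E;V)\ne0$.
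Suppose that $\TD(\tau)\ne0$. For the presentation of Remark \ref{rem:inv}(2),
both determinants in Definition \ref{dfn} are then non-zero at $t=\tau$. This
gives $H^0(E;V)=H^1(E;V)=0$, and so $H^*(E;V)=0$, since $\chi(E)=0$. As $V$ is
self-dual, Poincar\'e duality gives $H^*(E,\partial E;V)=0$. Hence
$H^*(\partial E;V)=0$, a contradiction.

Finally, let $\tr M=\pm2$. Since $\rho$ is irreducible, $M\ne\pm I$, and so
$\tr L=\pm2$. The product is therefore $4\nu^2$ or $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
We use the following from \cite[Theorem 1.1 and Section 2]{DFJ}: for a lift
$\rho$ of the holonomy, $\mathcal T_K(t)$ is the multiple of $\TD_{\rho,K}(t)$ by
a power of $t$ that is invariant under $t\mapsto t^{-1}$, and
$\mathcal T_K(\pm1)\ne0$. By Case 2 above, $\tr L=-2$, so \eqref{eq:N} and
\eqref{eq:disc} apply. By \eqref{eq:iso},
\[
\omega\bigl((tA-B)u,(A-B)v\bigr)=\omega\bigl((B-A)u,(tB-A)v\bigr).
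\]
Take determinants on $N$ and cancel $\TD(1)/d_-$. This gives
$\TD(t)=t^{4g-2}\TD(t^{-1})$, so that $\mathcal T_K(t)=t^{1-2g}\TD(t)$. Hence
$-\mathcal T_K(1)\mathcal T_K(-1)=\TD(1)\TD(-1)$, which is a non-zero square in
the trace field by Corollary \ref{cor:sl2}.
\end{proof}

\section{Evaluation of $\mu$. Proof of Theorem B}

We use the automorphisms of the free group $F(x,y)$ given by
\[
\kappa:x\mapsto y,\ y\mapsto x,\qquad\qquad
\theta:x\mapsto y^{-1},\ y\mapsto x^{-1}.
\]
They induce the well-known symmetries of $K(r)$, which are also used in
\cite{MY}. We need their effect on $R$ in the free group itself. Let $U$ be the
word formed by the first $2j$ letters of $R$.

\begin{lemm}\label{lem:free}
In $F(x,y)$ we have {\rm(1)} $\theta(W)=W^{-1}$, and {\rm(2)}
$R=U\kappa(R)^{-1}U^{-1}$.
\end{lemm}

\begin{proof}
Since $\alpha$ and $\beta$ are odd, $z_{\alpha-k}=\kappa(z_k)$ and
$\epsilon_{\alpha-k}=\epsilon_k$ for $0<k<\alpha$. This gives (1).

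Put $\epsilon'_k=(-1)^{\lfloor(k\beta-1)/\alpha\rfloor}$. It equals $\epsilon_k$
if $\alpha\nmid k$, and $-\epsilon_k$ otherwise. Using (1) and
$\epsilon_{k+\alpha}=-\epsilon_k$, we can write
\begin{equation}\label{eq:R}
R=\prod_{k=1}^{2\alpha}z_k^{\epsilon'_k},\qquad
R^{-1}=yWx^{-1}W^{-1}=\prod_{k=0}^{2\alpha-1}z_k^{\epsilon_k}.
\end{equation}
The factors have period $2\alpha$ in $k$. So $U^{-1}RU$ is the product of the
$z_k^{\epsilon'_k}$ for $2j+1\le k\le2j+2\alpha$. By the choice of $j$, we have
$\epsilon'_{k+2j+1}=\epsilon_k$, while $z_{k+2j+1}=\kappa(z_k)$. Hence
$U^{-1}RU=\kappa(R^{-1})$.
\end{proof}

Let $\rho$ be a canonical representation, and put
\[
J(t)=\Phi\Bigl(\frac{\partial R}{\partial x}+\frac{\partial R}{\partial y}\Bigr).
\]
The fundamental formula of Fox calculus gives
$J(t)(tY-I)=t\,\Phi(\partial R/\partial x)(Y-X)$. Since $\det(Y-X)=s$, we obtain
\begin{equation}\label{eq:J}
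\det J(t)=s\,t^2\,\TD(t).
\end{equation}
In particular, $\TD(t)$ has its coefficients in $\ZZ[s]$.

For the rest of this section, $t$ is $1$ or $-1$. Then $\Phi$ agrees with $\rho$
on words of even length, such as $W$ and $U$. Moreover,
\begin{equation}\label{eq:conj}
\Phi\circ\kappa=Q\,\Phi\,Q^{-1},\quad \Phi\circ\theta=Q'\,\Phi\,Q'^{-1},
\quad\text{where}\quad Q=\mtx01s0,\quad Q'=\mtx01{-s}0,
\end{equation}
as one checks on $x$ and $y$. Conjugation by $Q'$ exchanges the two diagonal
entries of a matrix. Let $f(t)$ be the $(1,1)$-entry of
$\Phi(\partial W/\partial x)$.

\begin{lemm}\label{lem:row}
We have $f(1)=b$, and the first row of $J(t)$ is $f(t)\,(sb,\ t)$.
\end{lemm}

\begin{proof}
Let $(f_1,f_2)$ and $(h_1,h_2)$ be the first rows of
$\Phi(\partial W/\partial x)$ and $\Phi(\partial W/\partial y)$, so that
$f_1=f(t)$. By \eqref{eq:W}, the first row of the fundamental formula for $W$
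reads
\begin{equation}\label{eq:fund}
(t-1)(f_1+h_1,\ f_2+h_2)+t\,(sh_2,\ f_1)=(-1,\ b).
\end{equation}
For $t=1$ this gives $f(1)=b$. Differentiating $R=WxW^{-1}y^{-1}$, we get
\[
J(t)=(I-tY)\,
\Phi\Bigl(\frac{\partial W}{\partial x}+\frac{\partial W}{\partial y}\Bigr)
+\rho(W)-I .
\]
Its first row is $(1-t)(f_1+h_1,\ f_2+h_2)+(-1,\ b)$, which equals
$t\,(sh_2,\ f_1)$ by \eqref{eq:fund}.

It remains to show that $h_2=tbf_1$. Applying $\partial/\partial y$ and the chain
rule to Lemma \ref{lem:free}(1), we obtain
\[
\frac{\partial W}{\partial y}
=W\;\theta\Bigl(\frac{\partial W}{\partial x}\Bigr)\,y^{-1}.
\]
The first row of $\Phi(W)$ is $(0,b)$, and the second column of $\Phi(y^{-1})$ is
$(0,t)^T$. By \eqref{eq:conj}, the $(2,2)$-entry of the image of the middle
factor is $f_1$. Thus $h_2=tbf_1$.
\end{proof}

The second row of $J(t)$ is determined by the first. This reflects the
factorization of twisted Alexander polynomials of periodic knots \cite{HLN}.

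\begin{lemm}\label{lem:T}
There is a matrix $T$ over $\ZZ[s]$ with $\det T=-a_j$ such that
\[
T\,J(t)=f(t)\mtx{sb}{t}{st}{sb}\qquad(t=\pm1).
\]
\end{lemm}

\begin{proof}
The operator $\partial/\partial x+\partial/\partial y$ commutes with $\kappa$,
and $\Phi(\kappa(R))=I$. So Lemma \ref{lem:free}(2) and \eqref{eq:conj} give
$J(t)=-\rho(U)\,QJ(t)Q^{-1}$, that is,
\[
-\rho(U)Q\,J(t)=J(t)\,Q .
\]
Let the first row of $T$ be $(1,0)$, and let its second row be the first row of
$-\rho(U)Q$, which has the form $(*,-a_j)$. Then the two rows of $TJ(t)$ are the
first rows of $J(t)$ and of $J(t)Q$. Now apply Lemma \ref{lem:row}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take determinants in Lemma \ref{lem:T}. By \eqref{eq:J} and $sb^2=-1$, we get
\begin{equation}\label{eq:key}
a_j\,\TD(t)=2f(t)^2\qquad(t=\pm1).
\end{equation}
In particular, $a_j\TD(1)=2b^2=-2s^{-1}$.

We show that $a_j$ is a unit. Suppose that it lies in a maximal ideal
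$\mathfrak p$ of $\ZZ[s]$. Then $2\in\mathfrak p$, so $X$ and $Y$ are involutions
modulo $\mathfrak p$. Hence, modulo $\mathfrak p$,
\[
(XY)^\alpha=\rho(R)=I,\qquad (XY)^{2j+1}=\rho(U)X\rho(U)^{-1}Y .
\]
Let $e_1,e_2$ be the standard basis. Since $a_j\in\mathfrak p$, the vector
$\rho(U)e_1$ is a non-zero multiple of $e_2$ modulo $\mathfrak p$, and so
$(XY)^{2j+1}$ fixes $e_2$. As $2j+1$ is prime to $\alpha$, the matrix $XY$ fixes
$e_2$ modulo $\mathfrak p$. But $XYe_2=e_1+e_2$. This contradiction shows that
$a_j$ is a unit, and (1) follows.

The $(2k+1)$-st letter of $W$ contributes to $\partial W/\partial x$ the word of
the first $2k$ letters, multiplied on the right by $1$ if $\epsilon_{2k+1}=1$ and
by $-x^{-1}$ otherwise. Right multiplication by $X^{-1}$ does not change the
first column of a matrix. Hence
\begin{equation}\label{eq:f}
b=f(1)=\sum_{k=0}^{(\alpha-3)/2}\epsilon_{2k+1}a_k,\qquad
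f(-1)=\sum_{k=0}^{(\alpha-3)/2}a_k .
\end{equation}
So $\mu(r)=f(-1)/f(1)$ lies in $1+2\ZZ[s]$, and (2) follows from \eqref{eq:key}.
\end{proof}

Since $T$ is now known to be invertible over $\ZZ[s]$, Lemma \ref{lem:T} also
gives the following.

\begin{prop}\label{prop:ideal}
The entries of $J(-1)$ generate the ideal $\mu(r)\,\ZZ[s]$.
\end{prop}

\section{Epimorphisms. Proof of Theorem C}

In this section we assume that $\varphi(x)=x$ and $\varphi(y)=y$. The general
case is reduced to this one in the Appendix. Write $r=\beta/\alpha$ and
$r_0=\beta_0/\alpha_0$, and mark the data of $K(r_0)$ with a subscript $0$. We
regard $\rho$ as a representation of $F(x,y)$; it kills both $R$ and $R_0$. By
Theorem B(1), the equality $\lambda(1)=1$ means that the two knots have the same
unit $a_j$. To prove this, we describe $a_j$ in terms of the plane.

To a path in $\Pi=\RR^2\setminus\ZZ^2$ that is transverse to the lines
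$\{k\}\times\RR$, $k\in\ZZ$, we assign a word in $x$ and $y$. A crossing of the
edge $\{k\}\times(i,i+1)$ from left to right contributes $z_k^{(-1)^i}$, and a
crossing from right to left contributes the inverse. For example, the open
segment from $O=(0,0)$ to $(\alpha,\beta)$ reads $W$. The following rules are
checked on single crossings.
\begin{enumerate}
\item[(a)] Translations by $(2\ZZ)^2$ and the map $P\mapsto-P$ preserve words.
\item[(b)] Translation by $(1,0)$ changes words by $\kappa$, and translation by
$(1,1)$ changes them by $\theta$.
\end{enumerate}

Let $\mathcal V$ be the flat $\CC^2$-bundle on $\Pi$, trivialized between
consecutive vertical lines, in which the transport from the end of a path back to
its beginning is the image under $\rho$ of its word. It carries the flat form
$\la v,w\ra=\det[v\ w]$. Put $c=sb_0$, so that $c^2=-s$. For a lattice point
$P=(k,i)$, let $v_P=e_1$ if $k$ is odd, and $v_P=ce_2$ if $k$ is even. Then
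\begin{equation}\label{eq:transv}
\rho(z_k)w=w+\la v_P,w\ra v_P .
\end{equation}
In particular, $v_P$ is a flat section of $\mathcal V$ in a punctured
neighbourhood of $P$.

If $P'-P$ is a primitive vector, let $[P,P']$ be the pairing
$\la v_P,v_{P'}\ra$, computed by transport along the segment from $P$ to $P'$.
For a primitive vector $P\equiv(1,0)\pmod2$, let $a(P)$ be the $(1,1)$-entry of
the image under $\rho$ of the word of the open segment from $O$ to $P$. Put
$P_0=(\alpha_0,\beta_0)$. By (a), (b) and \eqref{eq:conj},
\begin{equation}\label{eq:bracket}
[O,P]=-c\,a(P),\qquad [P_0,P_0+P]=c\,a(P).
\end{equation}

\begin{lemm}\label{lem:nbr}
If $P\equiv(1,0)\pmod2$ and $P$ forms a basis of $\ZZ^2$ with $(\alpha,\beta)$,
then $a(P)$ is the unit $a_j$ of $K(r)$. The same holds for $K(r_0)$.
\end{lemm}

\begin{proof}
By (a), $a(-P)=a(P)$. So we may assume that $P=(\alpha',\beta')$ satisfies
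$\alpha'\beta-\alpha\beta'=1$. As $\beta'$ is even, $\alpha'=2j+1+2\alpha q$ for
some $q\in\ZZ$. The open strip between the lines of slope $r$ through $O$ and
through $P$ contains no lattice point, so $[O,P]$ can be computed along any path
in this strip. Start just to the right of $O$, run just below the upper line to
a point just to the left of $\{\alpha'\}\times\RR$, and then go down towards $P$.
By \eqref{eq:R}, this path reads $R^qU$. Since $\rho(R)=I$, we get
$[O,P]=-c\,a_j$.
\end{proof}

Let $P_*$ be $(0,1)$ or $P_0$, and complete it to a basis $(P_*,C)$ of $\ZZ^2$.
Define $\sigma\in GL(2,\ZZ)$ by $\sigma P_*=-P_*$ and $\sigma C=C$. Let $\Gamma$
be the group generated by all these $\sigma$. Its elements are congruent to $I$
modulo $2$. On slopes, the maps $\sigma$ act as the reflections in the Farey
edges that end at $\infty$ or $r_0$. Ohtsuki, Riley and Sakuma \cite{ORS} showed
that these reflections preserve the homotopy classes, in the complement of
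$K(r_0)$, of simple loops on the bridge sphere. The next lemma adapts their idea
so as to keep track of signs.

\begin{lemm}\label{lem:refl}
We have $a(\gamma P)=a(P)$ for every $\gamma\in\Gamma$ and every primitive
$P\equiv(1,0)\pmod2$.
\end{lemm}

\begin{proof}
It is enough to treat a generator $\sigma$.

Case 1. $P_*=(0,1)$. Then $\sigma(k,i)=(k,2qk-i)$ for some $q\in\ZZ$. This map
changes words by $x\mapsto x^{-1}$, $y\mapsto y^{-1}$. Under $\rho$ this is
conjugation by ${\rm diag}(1,-1)$, which preserves $(1,1)$-entries.

Case 2. $P_*=P_0$. For $h\in\ZZ$, the lattice points cut the line
$l_h=\RR P_0+hC$ into segments $[k,k+1]P_0+hC$. We call such a segment even or
odd according to the parity of $k$. Modulo $2$, the lattice points of $l_h$ are
alternately $(0,0)$ and $(1,1)$ if $h$ is even, and alternately $(1,0)$ and
$(0,1)$ if $h$ is odd. By (a) and (b), the segments that start at points of these
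four types read $W_0$, $W_0^{-1}$, $\kappa(W_0)$ and $\kappa(W_0)^{-1}$,
respectively. By \eqref{eq:W} and \eqref{eq:conj},
\[
\rho(W_0)e_1=ce_2,\qquad \rho(\kappa(W_0))\,ce_2=-e_1 .
\]
Therefore, for every lattice point $P'$ of $l_h$,
\begin{equation}\label{eq:sign}
\text{transport along $l_h$ carries $v_{P'+P_0}$ to $(-1)^hv_{P'}$.}
\end{equation}

A small anticlockwise loop around $(k,i)$ reads $z_k^{-2(-1)^i}$. Since $\beta_0$
is odd, the exponents at $P'$ and $P'+P_0$ are opposite. By \eqref{eq:transv} and
\eqref{eq:sign}, the holonomy of a loop that closely surrounds the segment from
$P'$ to $P'+P_0$ is therefore trivial. Now trivialize the flat bundle
$\mathcal V$ on each open strip between $l_h$ and $l_{h+1}$. We have just shown
that the transition matrix across a segment of $l_h$ depends only on $h$ and on
the parity of the segment.

Consider the affine map $\tilde\sigma(P')=\sigma P'+P_0$, which sends $kP_0+hC$
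to $(1-k)P_0+hC$. It preserves each strip and the parity of each segment. So it
is covered by an automorphism of the flat bundle $\mathcal V$ that is the
identity in the trivialization of each strip. This automorphism preserves
$\la\ ,\ \ra$. Since $\tilde\sigma$ moves a lattice point $P'$ of $l_h$ by an odd
multiple of $P_0$, \eqref{eq:sign} shows that it carries $v_{P'}$ to
$(-1)^hv_{\tilde\sigma(P')}$. We have $h=0$ at $O$, and $h$ is odd at $P$. Hence
\[
[O,P]=-[P_0,P_0+\sigma P].
\]
By \eqref{eq:bracket}, this says that $a(P)=a(\sigma P)$.
\end{proof}

The word $R$ represents the simple loop of slope $r$ on the bridge sphere. So the
theorem of Lee and Sakuma on null-homotopic simple loops gives the following.

\begin{prop}[{\cite[Main Theorem 2.3]{LS}}]\label{prop:LS}
If $R=1$ in $G(K(r_0))$, then the slope $r$ lies in the $\Gamma$-orbit of
$\infty$ or of $r_0$.
\end{prop}

\begin{proof}[Proof of Theorem C when $\varphi(x)=x$ and $\varphi(y)=y$]
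(1) By Proposition \ref{prop:LS}, there is $\gamma\in\Gamma$ such that
$\pm(\alpha,\beta)$ is $\gamma(0,1)$ or $\gamma P_0$. The first case is
impossible modulo $2$. Choose $P\equiv(1,0)\pmod 2$ forming a basis with $P_0$.
Then $\gamma P\equiv(1,0)\pmod2$ forms a basis with $(\alpha,\beta)$. By Lemma
\ref{lem:nbr}, the units $a_j$ of $K(r_0)$ and $K(r)$ are $a(P)$ and
$a(\gamma P)$. They are equal by Lemma \ref{lem:refl}, and Theorem B(1) gives
$\lambda(1)=1$.

(2) By (1) and Theorem B(2), $\lambda(-1)=(\mu(r)/\mu(r_0))^2$. Here
$\mu(r_0)\ne0$, because it lies in $1+2\ZZ[s]$. As in \cite{KSW} and
\cite[Section 3]{HM}, write $R=\prod_iu_iR_0^{\pm1}u_i^{-1}$ in $F(x,y)$. Then
$J(t)=\bigl(\sum_i\pm\Phi(u_i)\bigr)J_0(t)$. Putting $t=-1$ and using Proposition
\ref{prop:ideal} for both knots, we get $\mu(r)\in\mu(r_0)\ZZ[s]$.
\end{proof}

\section{The Silver--Williams Conjecture}

Let $\rho$ be a canonical representation of $G(K(r))$, and let $d$ be the degree
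of $s$ over $\QQ$. The \emph{total twisted Alexander polynomial} $D(t)$ is the
product of the images of $\TD_{\rho,K(r)}(t)$ under the $d$ embeddings of
$\QQ(s)$ in $\CC$.

\begin{conj}[{Silver and Williams; see \cite[Conjecture 10.1]{HM}}]\label{conj}
We have $|D(1)|=2^d$, and $|D(-1)|=2^dN^2$ for a non-zero integer $N$.
\end{conj}

\begin{thm}
Conjecture \ref{conj} holds for every $2$-bridge knot and every canonical
representation. More precisely, $D(-1)=D(1)N^2$, where $N$ is the norm of
$\mu(r)$ from $\QQ(s)$ to $\QQ$, and $N$ is odd.
\end{thm}

\begin{proof}
Take norms in Theorem B. The unit $sa_j$ has norm $\pm1$, which gives again the
equality $|D(1)|=2^d$ of \cite{SW}. Part (2) gives $D(-1)=D(1)N^2$.
Multiplication by $\mu(r)$ on the free $\ZZ$-module $\ZZ[s]$ is the identity
modulo $2$, so its determinant $N$ is odd.
\end{proof}

\section*{Appendix}

We complete the proof of Theorem C by reducing an arbitrary epimorphism
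$\varphi:G(K(r))\to G_0=G(K(r_0))$ to the case of Section 7. The knot $K(r_0)$ is
hyperbolic or a $(2,q)$-torus knot. Accordingly, the quotient $\overline G_0$ of
$G_0$ by its centre is a Kleinian group, namely the holonomy group or the Hecke
group $\ZZ/2*\ZZ/q$. We use two published results.
\begin{enumerate}
\item[(i)] An epimorphism from the group of a hyperbolic $2$-bridge knot onto the
group of a non-trivial knot is induced by a map of non-zero degree between the
knot complements \cite[Corollary 1.3]{BBRW}. In particular, it sends peripheral
elements to peripheral elements.
\item[(ii)] Up to order, inversion of either element, and simultaneous
conjugation, every pair of parabolic elements that generates $\overline G_0$ is
the image of the upper or the lower meridian pair of $K(r_0)$
\cite[Theorem 1.2 and Section 2]{ALSS}. This was announced by Agol, and the case
of Hecke groups is due to Knapp.
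\end{enumerate}

(I) We claim that $\varphi(x)$ and $\varphi(y)$ are parabolic in $\overline G_0$.
They are conjugate and generate, so they are non-trivial. If $K(r)$ is
hyperbolic, the claim follows from (i).

Otherwise $G(K(r))=\la u,v\mid u^2=v^p\ra$, with meridian $uv^{-(p-1)/2}$. Its
quotient by the centre has finite abelianization, so $\varphi$ does not kill the
centre. Hence $G_0$ has a non-trivial centre, and
$G_0=\la u_0,v_0\mid u_0^2=v_0^q\ra$. Thus $\varphi$ induces an epimorphism
$\ZZ/2*\ZZ/p\to\ZZ/2*\ZZ/q$. Two elements of finite order that generate the
latter group can be conjugated simultaneously into the two factors. So $q$
divides $p$, and after a conjugation $\varphi(u)=u_0$ modulo the centre and
$\varphi(v)=v_0^{\,i}$ for some $i$. Abelianization shows that $i=\pm1$. Modulo
the centre, the meridian therefore goes to $u_0v_0^{\mp(q-1)/2}$. This element is
conjugate to a meridian or to its inverse, and the claim follows.

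(II) Each meridian pair in (ii), suitably oriented, is the generating pair
$(x_1,y_1)$ of a presentation \eqref{eq:pres} of $G_0$, for some fraction $r_1$.
By (I) and (ii), after a conjugation and possibly an exchange of $x_1$ and $y_1$,
we have $\varphi(x)=x_1^{\pm1}$ and $\varphi(y)=y_1^{\pm1}$ modulo the centre.
Now $\varphi(x)$ and $\varphi(y)$ represent the same generator of
$H_1(G_0)=\ZZ$, and the centre, when it is non-trivial, maps isomorphically onto
$2q\ZZ$, with $q\ge3$. Hence these equalities hold in $G_0$, and the two signs
agree. By Lemma \ref{lem:free}, $\kappa$ and $\theta$ induce automorphisms of
$G(K(r_1))$. It follows that $\varphi=\zeta\varphi_1$, where
$\varphi_1:G(K(r))\to G(K(r_1))$ sends $x$ to $x$ and $y$ to $y$, and
$\zeta:G(K(r_1))\to G_0$ is an isomorphism that sends $x$ and $y$ to meridians.

(III) The representation $\rho\zeta$ is non-abelian and sends $x$ and $y$ to
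matrices of trace $2$. So it is conjugate to a canonical representation, with
parameter $s_1=\tr\rho\zeta(xy)-2\in\ZZ[s]$. By Remark \ref{rem:inv}(1),
$\TD_{\rho\zeta,K(r_1)}(\pm1)=\TD_{\rho,K(r_0)}(\pm1)$. Applying Section 7 to
$\varphi_1$ and $\rho\zeta$, we obtain $\lambda(1)=1$ and $\lambda(-1)=\mu^2$
with $\mu\in\ZZ[s_1]\subset\ZZ[s]$. \qed

\end{document}
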